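# Elliptic genera of Fourier–Mukai partners in large Kodaira or Albanese dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical flops preserve derived categories, so by a theorem of Totaro a Chern number can be a derived invariant only if it factors through the complex elliptic genus. The converse is known for varieties of general type, where derived equivalence implies K-equivalence. We prove it for complex $n$-folds of Kodaira or anticanonical Iitaka dimension at least $n-1$, and for varieties of maximal Albanese dimension. This determines the derived invariant Chern numbers of these varieties. We also treat every equivalence relative to a genus one fibration, including the Calabi–Yau case. The question for arbitrary varieties is not settled here.

## 1. Introduction

### 1.1. Chern numbers of Fourier–Mukai partners

Let $X$ and $Y$ be smooth complex projective varieties of dimension $n$ with $D^b(X)\simeq D^b(Y)$. Their Hodge numbers are conjectured to agree. We study the corresponding question for Chern numbers.

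**Question.** *Which linear combinations of Chern numbers are derived invariants?*

The Euler characteristic is one, and so is the signature [Ant26, Abu26a]. For $h^{1,0}$ and $h^{2,0}$ see [PS11, Abu26b]. In maximal Albanese dimension, Caucci and Pareschi proved the invariance of all $h^{0,q}$, hence of $\chi(\mathcal O_X)$ [CP19].

There is a natural upper bound. Classical flops induce derived equivalences [BO95, Kaw02]. Totaro showed that the rational Chern numbers preserved by these flops are exactly those which factor through the complex elliptic genus $\varphi$ of Krichever and Höhn [Tot00]. The best possible answer is therefore that $\varphi$ is a derived invariant.

This holds when $K_X$ or $-K_X$ is big. Indeed $X$ and $Y$ are then K-equivalent [Kaw02], and K-equivalence preserves $\varphi$ [BL03, Wan03]. In Kodaira dimension $n-1$ this argument is unavailable, because Fourier–Mukai partners need not be birational.

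### 1.2. Derived invariance of the elliptic genus

The support of a Fourier–Mukai kernel generates an equivalence relation on $X$. We call its general classes *leaves*. They are the fibres of a proper morphism defined on a dense open subset of $X$ (Section 3).

**Theorem 1.1** (Theorem 4.5). *Let $\Phi\colon D^b(X)\to D^b(Y)$ be an equivalence whose leaves are points, curves, or abelian varieties forming an isotrivial family. Then $\varphi(X)=\varphi(Y)$.*

For several classes of varieties the hypothesis is automatic.

**Corollary 1.2** (Corollary 5.1). *Derived equivalent $n$-folds $X$ and $Y$ have the same complex elliptic genus in each of the following cases.*

1. *$\kappa(X,K_X)\ge n-1$, or $\kappa(X,-K_X)\geq n-1$, or $c_1(X)^{n-1}\neq0$ in $H^*(X,\mathbb Q)$.*
2. *$X$ has maximal Albanese dimension.*
3. *The kernel is supported on $X\times_QY$, for surjective morphisms to a variety $Q$ of dimension $n-1$.*

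Case (3) allows $K_X=0$. It covers, in every dimension, equivalences between genus one fibrations of the kind constructed in [BM02].

### 1.3. Interpretation in terms of Chern numbers

In the first two cases we obtain a complete answer to the Question.

**Corollary 1.3** (Corollary 5.2). *A rational linear combination of Chern numbers is a derived invariant of $n$-folds satisfying (1) if and only if it factors through $\varphi$. The same holds for (2).*

**Remark 1.4.** We do not answer the Question for all varieties. That would imply the derived invariance of $\chi(\mathcal O_X)$, which to our knowledge is open. The first leaves we leave untreated are surfaces, such as K3 surfaces and abelian surfaces with varying moduli.

### 1.4. About the proof

We write $X$ and $Y$ birationally as quotients of two fibrations over the same base by the same finite group. The McKay correspondence of Borisov and Libgober [BL05] expresses both genera as sums over commuting pairs of group elements. We compare these sums term by term.

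For isotrivial leaves each term counts fixed points on an abelian variety. Their existence is detected by a character of the fixed subgroup of the dual variety. This is a finite analogue of the use of Tate duality by Groechenig, Wyss and Ziegler [GWZ20].

For leaves of genus one, the nodes of the singular fibres also contribute. An addition formula makes their contributions telescope, leaving one term for each cusp of a modular curve. These terms need not agree for $X$ and $Y$ cusp by cusp, but they are permuted.

### 1.5. Organisation of the article

Section 2 collects the results we quote. In Section 3 we construct the leaves and compare canonical forms along them. The main theorem is proved in Section 4, and its corollaries in Section 5.

## 2. Preliminaries

### 2.1. The complex elliptic genus

Let $\theta$ be the odd Jacobi theta function of the lattice $\mathbb Z+\tau\mathbb Z$. Put
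$$\rho=\theta'/\theta,\qquad \Psi(x,w)=\frac{\theta'(0)\,\theta(x+w)}{\theta(x)\,\theta(w)}.$$
The function $\rho$ is odd, with $\rho(x+1)=\rho(x)$ and $\rho(x+\tau)=\rho(x)-2\pi i$. We need the classical identity
$$\frac{\Psi(x,w)\Psi(y,w)}{\Psi(x+y,w)}=\rho(x)+\rho(y)+\rho(w)-\rho(x+y+w).\tag{2.1}$$
Both sides are elliptic in $x$, have the same simple poles and residues, and vanish at $x=-y$.

If $x_1,\dots,x_n$ are the Chern roots of $TX$, we set
$$\varphi(X)=\int_Xe^{\eta c_1(X)}\prod_l x_l\,\Psi(x_l,-z).$$
This function of $(\eta,z,\tau)$ is the genus of [Tot00], up to a change of variables and a normalising factor depending only on $n$.

### 2.2. The McKay correspondence

Let a finite group $G$ act faithfully on a smooth projective variety $W$. An invariant simple normal crossing divisor $\bigcup E_v$ is *$G$-normal* if the stabiliser of each point preserves every component through that point. Let $\Delta=\sum(1-a_v)E_v$ be invariant, with $G$-normal support and $a_v>0$.

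Let $g,h\in G$ commute, put $H=\langle g,h\rangle$, and let $M$ be a component of $W^H$. Suppose that $g$ and $h$ act on a line bundle $L$ over $M$ by $e^{2\pi i\alpha}$ and $e^{2\pi i\beta}$. We call $x=c_1(L)+\alpha-\beta\tau$ a *root* of $L$, and set
$$\Psi(L,w)=e^{-2\pi i\beta w}\,\Psi(x,w).$$
This is independent of the choice of $\alpha$ and $\beta$. By (2.1), for any roots $x,y$ of $L,L'$,
$$\frac{\Psi(L,w)\Psi(L',w)}{\Psi(L\otimes L',w)}=\rho(x)+\rho(y)+\rho(w)-\rho(x+y+w).\tag{2.2}$$

Using the splitting principle, define
$$\mathrm{Ell}(M)=e(TM)\prod_{L\subset TW|_M}\Psi(L,-z)\prod_{E_v\cap M\ne\emptyset}\frac{\Psi(\mathcal O(E_v),-a_vz)}{\Psi(\mathcal O(E_v),-z)},$$
$$\varphi_{g,h}(W,\Delta)=\sum_M\int_Me^{-\eta(K_W+\Delta)}\,\mathrm{Ell}(M).$$
The Euler class cancels the poles coming from $TM$.

**Remark 2.1.** In the last product, components with the same coefficient which are disjoint near $M$ may be replaced by their union. If one of them contains $M$, the others miss $M$. Otherwise their factors are power series with constant term $1$ in classes whose pairwise products vanish.

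**Theorem 2.2** (Borisov–Libgober [BL05]). *Let $\pi\colon W\dashrightarrow X$ induce a birational map from $W/G$ to a smooth projective variety $X$. Define $K_X$ by a rational top form and $K_W$ by its pullback. Suppose that $K_W+\Delta$ and $K_X$ have the same pullback to a resolution of $\pi$. Then*
$$\varphi(X)=\frac1{|G|}\sum_{gh=hg}\varphi_{g,h}(W,\Delta).$$

In [BL05] the birational invariance and the McKay formula are proved for classes. The factor involving $\eta$ is inserted by the projection formula.

### 2.3. Fourier–Mukai kernels

Let $P$ be the kernel of $\Phi$ and let $S\subset X\times Y$ be its support. The projections $p_X,p_Y$ map $S$ onto $X$ and $Y$ with connected fibres. The inverse kernel has the same support, and there is an isomorphism
$$\vartheta\colon P\otimes p_X^*\omega_X\xrightarrow{\ \sim\ }P\otimes p_Y^*\omega_Y.$$
In particular $p_X^*\omega_X$ and $p_Y^*\omega_Y$ have the same degree on every curve in $S$. See [Huy06, Chapters 5 and 6].

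Let $F$ be a finitely generated extension of $\mathbb C$. Let $T$ be a torsor under an abelian variety $A$ over $F$, and let $T'$ be a Fourier–Mukai partner of $T$ over $F$. We use three facts.

- $T'$ is a torsor under an abelian variety $A'$ [HNW11].
- Conjugating the kernels of translations and of twists by line bundles gives an isomorphism $A\times\hat A\simeq A'\times\hat A'$ [Rou11]. It commutes with the Galois action, so it is defined over $F$. In particular $A$ and $A'$ are isogenous over $F$.
- If $\dim A=1$, then $T'$ is isomorphic as a curve to the torsor of class $k[T]\in H^1(F,A)$, for some $k$ prime to the order of $[T]$ [AKW17].

## 3. The leaves of a derived equivalence

This section adapts arguments of Kawamata [Kaw02] and Toda [Tod06] on the support of a kernel.

### 3.1. The fibration by leaves

A *chain* from $x_0$ to $x_m$ is a sequence $x_0,y_1,x_1,\dots,y_m,x_m$ in which all $(x_{l-1},y_l)$ and $(x_l,y_l)$ lie in $S$. Chains of length $m$ form a projective scheme. Being joined by a chain is the equivalence relation on $X$ generated by the connected fibres of $S\to Y$.

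We use Campana's quotient theorem ([Cam04]; see also [Kol96, IV.4]). For the relation generated by a proper family of connected subvarieties covering a normal projective variety, it gives a proper morphism $U\to B$, on a dense open subset, whose very general fibres are equivalence classes. After shrinking, $B=\operatorname{Spec}R$ is smooth, $U\to B$ is smooth, and each fibre is a union of classes. We shrink $B$ further when needed.

The irreducible variety $U\times_BU$ is not a countable union of proper closed subsets. Hence there is an $m$ such that any two geometric points of a fibre are joined by a chain of length $m$. These fibres are the *leaves*. Put $F=\mathbb C(B)$ and let $T$ be the generic leaf.

**Lemma 3.1.** *The set $V=p_Y(S\cap(U\times Y))$ is open and has a proper morphism to $B$, with $S\cap(U\times V)\subset U\times_BV$. Its generic fibre $T'$ is a Fourier–Mukai partner of $T$ over $F$. Moreover $\omega_T$ is torsion.*

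*Proof.* Since $U$ is a union of classes, $S\cap(U\times Y)=S\cap(X\times V)$. The complement of $V$ is the image of the part of $S$ over $X\setminus U$, so it is closed. Thus $P$ and its inverse restrict to inverse kernels between $U$ and $V$.

On Hochschild cohomology in degree zero they identify $\Gamma(V,\mathcal O)$ with $R$, so that the two actions of $R$ on $P$ agree. This defines $V\to B$ and gives the inclusion. The morphism is proper, because $V$ is the image of the proper $B$-scheme $S\cap (U\times V)$.

An $R$-linear structure on a dg category is an $E_2$-map from $R$ to its Hochschild cochains. Here these have no negative cohomology, so such a map is determined by its effect on $H^0$. The equivalence is therefore $R$-linear, and is given by a kernel on $U\times_BV$ [BFN10]. We base change it to $F$.

Finally, let $C$ be a curve in a leaf. Choose a complete curve of chains whose first point is constant and whose last point sweeps out $C$. Comparing degrees along the chain gives $K_X\cdot C=0$. So the canonical bundle of a leaf is numerically trivial, hence torsion. ∎

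### 3.2. Canonical forms

Choose a nowhere vanishing $s\in H^0(U,\omega_U^{\otimes r})$. Convolution with $P$ identifies $H^0(V,\omega_V^{\otimes r})$ with $\operatorname{Hom}(P,P\otimes p_Y^*\omega_Y^{\otimes r})$ over $U\times V$. Hence there is a unique $s'\in H^0(V,\omega_V^{\otimes r})$ with
$$\vartheta^r\circ(1\otimes s)=1\otimes s'.\tag{3.1}$$
It vanishes nowhere on $V$, since the left side is an isomorphism.

**Lemma 3.2.** *Let $\Omega\supset F$ be an algebraically closed field with a valuation $v$ which is trivial on $\mathbb C$. Extend points $x\in T(\Omega)$ and $y\in T'(\Omega)$ to $\mathcal O_v$-points of $X$ and $Y$. Then*
$$v(x^*\operatorname{div}s)=v(y^*\operatorname{div}s').$$
*In particular this value does not depend on $x$ or $y$.*

*Proof.* Using a chain, we may assume $(x,y)\in S(\Omega)$. Take a cohomology sheaf of $P$ with nonzero fibre at $(x,y)$. Its pullback to $\mathcal O_v$, modulo torsion, is free of finite positive rank. After trivialising the pullbacks of $\omega_X$ and $\omega_Y$, the map $\vartheta^r$ induces an automorphism of this module. By (3.1) it is the scalar $s'(y)/s(x)$, which is therefore a unit. ∎

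Suppose now that $T$ is a torsor under an abelian variety $A$, and take $r=1$. Being translation invariant, $s$ and $s'$ define absolute top forms $\sigma$ on $A$ and $\sigma'$ on $A'$.

**Lemma 3.3.** *If $\psi\colon A'\to A$ is an isogeny over $F$, then $\sigma'=c\,\psi^*\sigma$ with $c\in\mathbb C^*$.*

*Proof.* A priori $c\in F^*$. Multiplication by an integer killing both torsors gives finite étale maps $T\to A$ and $T'\to A'\to A$. On a component of $T\times_AT'$ we have $s'=cs$. Choose a smooth projective model of this component with morphisms $\pi$ to $X$ and $\pi'$ to $Y$.

Lemma 3.2 gives $\pi^*\operatorname{div}s=\pi'^*\operatorname{div}s'$. The ramification divisors therefore satisfy
$$\operatorname{Ram}(\pi')=\operatorname{Ram}(\pi)+\operatorname{div}c.$$
Let $\Gamma\subset X$ be a prime divisor, and take a prime divisor dominating it, with ramification index $e$. Since $\operatorname{Ram}(\pi')$ is effective, $e-1+e\operatorname{ord}_\Gamma(c)\geq0$. Thus $\operatorname{ord}_\Gamma(c)\ge0$. So $c$ is a regular function on $X$, hence constant. ∎

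### 3.3. Galois models

Let $B'\to B$ be a connected finite étale Galois cover, with group $G$ and function field $F'$, over which $U\to B$ has a section $x_0$. Choose a smooth projective equivariant compactification $\bar B$ of $B'$ such that:

- $x_0$ extends to a morphism $\bar B\to X$;
- the boundary $D=\sum D_i$ has simple normal crossings;
- distinct components in one $G$-orbit are disjoint.

Put $D_0=\frac1r x_0^*\operatorname{div}s$. Consider any normal projective model of $T_{F'}$ which maps to both $X$ and $\bar B$. Applying Lemma 3.2 to its prime divisors shows that
$$\tfrac1r\operatorname{div}s\ \text{ and }\ D_0\ \text{ have the same pullback to this model.}\tag{3.2}$$
The same holds for $s'$ and models of $T'_{F'}$. This is valid for arbitrary leaves.

Assume again that $T$ is a torsor and $r=1$. A *good model* of $T$ is a smooth projective $G$-variety $W$ with a flat equivariant morphism $f\colon W\to\bar B$ extending $U\times_BB'\to B'$, such that $\omega_W$ is a pullback from $\bar B$ and $f^*D$ is reduced and $G$-normal. The divisor of the form $s$ on $W$ is then $f^*D_W$, for a divisor $D_W$ supported on $D$. Write
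$$\Delta=D_0-D_W=\sum(1-a_i)D_i.$$
By (3.2), the divisors $K_W+f^*\Delta=f^*D_0$ and $K_X$ agree on a resolution of $W\dashrightarrow X$. Ramification divisors are effective, so $a_i\geq1$. Theorem 2.2 gives the following.

**Proposition 3.4.** *Let $W,W'$ be good models of $T,T'$ with $D_W=D_{W'}$. If $\varphi_{g,h}(W,f^*\Delta)=\varphi_{g,h}(W',f'^*\Delta)$ for all commuting $g,h\in G$, then $\varphi(X)=\varphi(Y)$.*

For a component $Z$ of $\bar B^H$ we write $\mathcal B_Z=e^{-\eta D_0}\,\mathrm{Ell}(Z)$, computed for the pair $(\bar B,\Delta)$.

## 4. Derived invariance of the elliptic genus

### 4.1. Isotrivial leaves and duality

**Lemma 4.1.** *Let a finite abelian group $H=\langle g,h\rangle$ act by affine maps on a complex abelian variety $A_0=\mathfrak a/\Lambda$, with $\mathfrak a^H=0$.*

1. *$H$ has a fixed point if and only if, for every $H$-invariant $\mathcal L\in\operatorname{Pic}^0(A_0)$, the lifts of $g$ and $h$ to $\mathcal L$ commute.*
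2. *The linear actions of $H$ on $A_0$ and $\hat A_0$ have the same number of fixed points.*

*Proof.* The invariant line bundles in $\operatorname{Pic}^0(A_0)$ correspond to the characters $\chi$ of the finite group of coinvariants $\Lambda_H$.

(1) Lift $g$ and $h$ to affine maps of $\mathfrak a$. Their commutator is the translation by some $\ell\in\Lambda$. Changing the lifts changes $\ell$ by an arbitrary element of $(g-1)\Lambda+(h-1)\Lambda$. On the line bundle of $\chi$, the commutator of any lifts is the scalar $\chi(\ell)^{\pm1}$. So the condition says that $g$ and $h$ have commuting lifts to $\mathfrak a$. A fixed point provides such lifts. Conversely, commuting lifts have a common fixed point because $H^1(\mathbb Z^2,\mathfrak a)=0$.

(2) Let $d=|\det_{\mathbb R}(h-1\mid\mathfrak a^g)|$, which is nonzero. Let $\Pi$ be the torsion subgroup of $\Lambda/(g-1)\Lambda$. It is the component group of $\ker(g-1\mid A_0)$. By the snake lemma, the number of linear fixed points on $A_0$ is $d\,|\ker(h-1\mid\Pi)|$, while $|\Lambda_H|=d\,|\operatorname{coker}(h-1\mid\Pi)|$. These agree since $\Pi$ is finite. ∎

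**Proposition 4.2.** *If $T$ is a torsor under an isotrivial abelian variety, possibly of dimension zero, then $\varphi(X)=\varphi(Y)$.*

*Proof.* The isogenous variety $A'$ is also isotrivial, and both torsors are defined by cocycles with values in torsion points. For $F'$ large we thus have good models
$$W=A_0\times\bar B,\qquad W'=A_0'\times\bar B,$$
where $G$ acts diagonally, and by affine maps on the complex abelian varieties $A_0$ and $A_0'$. An isogeny $A'\to A$ becomes constant over $F'$. Lemma 3.3 therefore gives $D_W=D_{W'}$.

Rouquier's isomorphism gives an isomorphism
$$A_0\times\hat A_0\simeq A_0'\times\hat A'_0\tag{4.1}$$
which is equivariant for the linear actions. Using invariant polarisations, we deduce that $\mathfrak a\simeq\mathfrak a'$ as representations of $G$.

Fix a commuting pair. If $\mathfrak a^H\neq0$, the Euler classes of the fixed loci vanish, and both terms are zero. Otherwise
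$$\varphi_{g,h}(W,f^*\Delta)=|\mathrm{Fix}(H,A_0)|\prod_{L\subset\mathfrak a}\Psi(L,-z)\ \sum_Z\int_Z\mathcal B_Z,$$
and likewise for $W'$. It remains to compare the numbers of fixed points when $\bar B^H\neq\emptyset$. Each fixed set is empty or a torsor under the group of linear fixed points. These two groups have the same order, by (4.1) and Lemma 4.1(2). By symmetry, it suffices to show that a fixed point on $A_0$ forces one on $A_0'$.

Put $F_1=(F')^H$. A fixed point on $A_0$ gives a point of $T(F_1)$. Hence every point of $(A\times\hat A)(F_1)$ is represented by a kernel defined over $F_1$. By conjugation the same holds for $A'\times\hat A'$.

Let $\mathcal L\in\operatorname{Pic}^0(A_0')$ be $H$-invariant. Pushing forward the kernel of $(0,\mathcal L)$, we see that $\mathcal L_{F'}$ descends to $T'_{F_1}$. Choose a lift $\hat\gamma$ of each $\gamma\in H$ to $\mathcal L$. The descent datum has the form $u_\gamma\hat\gamma$, with $u_\gamma\in F'^*$.

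Take eigen-coordinates at a point of $\bar B^H$, and let $v$ be the lexicographic valuation they define. It is $H$-invariant and has residue field $\mathbb C$. The map $\gamma\mapsto v(u_\gamma)$ is a homomorphism from a finite group to a torsion-free group, so every $u_\gamma$ is a unit. Reducing to the residue field, the relation saying that $u_g\hat g$ and $u_h\hat h$ commute becomes $\hat g\hat h=\hat h\hat g$. Lemma 4.1(1) gives the fixed point. ∎

### 4.2. A good model in genus one

Let $T$ be a curve of genus one with Jacobian $A$, and let $T'$ have class $k[T]$. Choose $N\ge3$ killing $[T]$. Changing $k$ modulo the order of $[T]$, we may assume $\gcd(k,N)=1$. Represent $T$ by a cocycle $\xi$ with values in $A[N]$. Then $k\xi$ represents $T'$.

Let $\mathcal E_N\to C_N$ be the elliptic modular surface of full level $N$. Its singular fibres are $N$-gons lying over the cusps. The group $(\mathbb Z/N)^2\rtimes\mathrm{SL}_2(\mathbb Z/N)$ acts on it.

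Choose $F'$ splitting $\xi$ and $A[2N]$. Choose $\bar B$ so that the classifying map to $C_{2N}$ is a morphism, and let $j\colon\bar B\to C_N$ be the induced map. For each cusp $c$ we have
$$j^*c=\sum_{D_i\subset j^{-1}(c)}n_iD_i.$$
The $n_i$ are even, since $C_{2N}\to C_N$ has ramification index $2$ at the cusps.

The cocycles $\xi$ and $k\xi$ define two actions of $G$ on $\bar B\times_{C_N}\mathcal E_N$. Their quotients are birational to $X$ and $Y$. Above a node $o$ of the $N$-gon over $c$, this fibre product has local equation
$$xy=\text{unit}\cdot\prod t_i^{n_i}.$$
Here $x,y$ are the branch coordinates of the Tate curve at $o$, and $t_i$ is a local equation of $D_i$.

Blow up $x=y=t_i=0$. In the two outer charts the result is smooth, with a node of the form $x'y'=t_i$. In the central chart the equation has its original form, with $n_i$ lowered by $2$. Order the $G$-orbits of components of $D$. Repeat this operation in the central charts, orbit by orbit and over all nodes at once, until every exponent is zero.

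We obtain a smooth projective variety $f\colon W\to\bar B$, to which both actions lift. Its singular fibres are cycles of rational curves, and $\omega_{W/\bar B}=f^*\lambda$ for the Hodge bundle $\lambda$.

The nodes above $o$ can be listed as follows. Write each index $i$ with $D_i\subset j^{-1}(c)$ exactly $n_i/2$ times, in the order of the blow-ups. Append the reverse of this word, and call the result $i_1,\dots,i_m$. The locus of nodes above $o$ is a disjoint union of subvarieties $\Sigma_\nu\simeq D_{i_\nu}$. Up to units, the branch coordinates along $\Sigma_\nu$ are
$$\frac{x}{t_{i_1}\cdots t_{i_{\nu-1}}}\qquad\text{and}\qquad\frac{t_{i_1}\cdots t_{i_\nu}}{x}.\tag{4.2}$$

**Lemma 4.3.** *With its two actions, $W$ is a good model of $T$ and of $T'$, with the same divisor $D_W$. No element of $G$ fixes a node and exchanges its branches.*

*Proof.* An element exchanging the branches at a node above $o$ reverses the string of nodes above $o$ in that fibre. This string has even length, so none of its nodes is fixed. The local equations show that $f^*D$ is reduced with simple normal crossings. It is therefore $G$-normal. The two divisors $D_W$ agree by Lemma 3.3. ∎

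### 4.3. Summation over the nodes

**Proposition 4.4.** *For each commuting pair $g,h$, the two actions give the same value of $\varphi_{g,h}(W,f^*\Delta)$.*

*Proof.* The two actions agree on $\bar B$ and on $\lambda$. Fix a component $Z$ of $\bar B^H$. We compare the contributions of the fixed loci above $Z$.

*Case 1: $H$ acts nontrivially on $\lambda|_Z$.* An automorphism which fixes a node and preserves its branches fixes the generator $dx/x$ of $\omega_{W/\bar B}$ at that node. By Lemma 4.3, the fixed locus above $Z$ thus lies in the smooth locus of $f$. It is finite étale over $Z$, because $H$ acts nontrivially on the relative tangent bundle. By Remark 2.1, its contribution is its degree times
$$\int_Z\mathcal B_Z\,\Psi(\lambda^{-1},-z).$$

We compute the degree above a point $b\in Z$. If $W_b$ is smooth, let $\mathcal G$ be this elliptic curve. Otherwise some element of $H$ reverses the cycle $W_b$. The fixed points then lie on the $N$ original components or on the middle components of the $N$ strings. With their nodes removed, these components form the group $\mathcal G\simeq\mathbb C^*\times\mathbb Z/2N$, the smooth locus of the corresponding fibre of $\mathcal E_{2N}$.

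In both situations $H$ acts affinely on $\mathcal G$. The two actions have the same linear part, and their cocycles are $\xi$ and $k\xi$. The class of $\xi$ in $H^1(H,\mathcal G)$ is killed by $N$, so it vanishes exactly when that of $k\xi$ does. Hence the two fixed sets are both empty, or both torsors under the same group. The degrees agree.

*The contribution of a string.* Assume from now on that $H$ acts trivially on $\lambda|_Z$. Suppose that $H$ fixes a node $o$ over a cusp $c$ and preserves its branches. Omit from the word the indices $i$ with $D_i\cap Z=\emptyset$. Put $w_i=-a_iz$, and choose roots $d_i$ of $\mathcal O(D_i)|_Z$, the same for both actions. When $Z\not\subset D_i$ we take $d_i=c_1(\mathcal O(D_i))|_Z$. Set
$$\delta_c=\sum n_id_i,\qquad R_c=\sum n_i\bigl(\rho(w_i)-\rho(w_i+d_i)\bigr),$$
where the sums run over the components above $c$. These classes do not depend on the action.

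Let $\ell_o$ be the normal line to $\{x=0\}$ at $o$, with its character, and let $r_o$ be a root of it. By (4.2), the normal bundles of the two branches along $\Sigma_\nu$ are the restrictions of $L_\nu$ and $L_{\nu+1}^{-1}$, where
$$L_\nu=\ell_o\otimes\mathcal O(-D_{i_1}-\dots-D_{i_{\nu-1}}).$$
For $i=i_\nu$, the class of $TW$ along $\Sigma_\nu$ is $T\bar B-\mathcal O(D_i)+L_\nu+L_{\nu+1}^{-1}$. Both branches have coefficient $1-a_i$. Using Remark 2.1 for the other divisors, we find that the nodes $\Sigma_\nu\cap f^{-1}(Z)$, when they are components of the fixed locus, contribute
$$\int_Z\mathcal B_Z\,\frac{\Psi(L_\nu,w_i)\,\Psi(L_{\nu+1}^{-1},w_i)}{\Psi(\mathcal O(D_i),w_i)}.$$
This is immediate if $Z\subset D_i$. Otherwise $Z\cap D_i$ is a smooth divisor in $Z$, and the fraction is divisible by $d_i$. We then use $e(TZ)=e(T(Z\cap D_i))\,d_i$ and the projection formula.

Apply (2.2) with the roots $r_o-d_{i_1}-\dots-d_{i_{\nu-1}}$ of the $L_\nu$. The sum over $\nu$ telescopes, and the whole string contributes
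$$\int_Z\mathcal B_Z\,\bigl(\rho(r_o)-\rho(r_o-\delta_c)+R_c\bigr).\tag{4.3}$$

*Case 2: $j(Z)$ is a cusp $c$.* The group $H$ rotates the $N$-gon, and the rotation for the second action is $k$ times that for the first. If these rotations are nontrivial, neither action has fixed points above $Z$.

Otherwise both actions fix all nodes above $Z$. They commute with the $\mathbb C^*$-action by translations on the Tate curve, which lifts to a neighbourhood of $f^{-1}(Z)$. We apply Atiyah–Bott localisation to the fixed locus of $H$, with equivariant parameter $u$. The fixed points of $\mathbb C^*$ are the nodes. The contribution is thus the value at $u=0$ of the sum of (4.3) over the $N$ nodes $o$, with $u$ added to each $r_o$.

Consecutive nodes of the $N$-gon satisfy $\ell_{o+1}=\ell_o\otimes(T_cC_N)^{-1}$. Moreover $\delta_c$ is a root of $\mathcal O(j^*c)|_Z=T_cC_N$. So we may choose $r_{o+1}=r_o-\delta_c$, and $N\delta_c\in\mathbb Z+\tau\mathbb Z$ because the polygon closes. The sum telescopes again, to
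$$\int_Z\mathcal B_Z\,\bigl(\rho(r_o+u)-\rho(r_o+u-N\delta_c)+NR_c\bigr).$$
By quasi-periodicity of $\rho$, this does not depend on $r_o+u$. Only $r_o$ depends on the action, so the contributions agree.

*Case 3: $j(Z)$ contains a point which is not a cusp.* An automorphism of a complex elliptic curve which acts trivially on its Lie algebra is the identity. Hence $H$ has trivial image in $\mathrm{SL}_2(\mathbb Z/N)$. It acts on $\mathcal E_N$ by translations, through $\xi=(\xi_g,\xi_h)$ or through $k\xi$. If $\xi=0$, the two actions of $H$ coincide.

Suppose $\xi\ne0$. Let $\mathcal C(\xi)$ be the set of cusps at which $\xi_g$ and $\xi_h$ lie in the identity component $\mathbb C^*$. Then $\mathcal C(k\xi)=\mathcal C(\xi)$. For $c\in\mathcal C(\xi)$, the translations define a nontrivial character of $H$. Let $r_c(\xi)$ be a root of this character.

No cuspidal $D_i$ contains $Z$. By (4.2), the group $H$ acts through this same character on every component of the fibres over $Z\cap j^{-1}(c)$. The fixed locus above $Z$ therefore consists exactly of the nodes over $\mathcal C(\xi)$.

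All the classes $\delta_c$ equal $\delta=j^*[\mathrm{pt}]|_Z$, and $\delta^2=0$. By (4.3), the total contribution is
$$N\int_Z\mathcal B_Z\Bigl(\delta\sum_{c\in\mathcal C(\xi)}\rho'\bigl(r_c(\xi)\bigr)+\sum_{c\in\mathcal C(\xi)}R_c\Bigr).$$
The function $\rho'$ is even and elliptic, so the choices of roots and of orientations of the polygons do not matter. The second sum is the same for $\xi$ and $k\xi$.

For the first sum we may assume $\mathcal C(\xi)\neq\emptyset$. Then $\xi_g$ and $\xi_h$ lie in a direct summand $\mathbb Z/N$ of $(\mathbb Z/N)^2$. In an adapted basis, $\gamma=\operatorname{diag}(k,k^{-1})\in\mathrm{SL}_2(\mathbb Z/N)$ satisfies $\gamma\xi=k\xi$. As an automorphism of $\mathcal E_N$, it conjugates the translations by $\xi$ to those by $k\xi$. Hence $\gamma$ permutes $\mathcal C(\xi)$, and
$$r_{\gamma c}(k\xi)\equiv\pm\, r_c(\xi)\pmod{\mathbb Z+\tau\mathbb Z}.$$
So the first sum is unchanged as well. ∎

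### 4.4. The main theorem

**Theorem 4.5.** *If the leaves of $\Phi$ are points, curves, or abelian varieties forming an isotrivial family, then $\varphi(X)=\varphi(Y)$.*

*Proof.* Points and isotrivial abelian leaves are covered by Proposition 4.2. Leaves which are curves have genus one by Lemma 3.1. For these we combine Lemma 4.3 with Propositions 4.4 and 3.4. ∎

## 5. Interpretation in terms of Chern numbers

### 5.1. Large Kodaira or Albanese dimension

**Corollary 5.1.** *In each case of Corollary 1.2, $\varphi(X)=\varphi(Y)$.*

*Proof.* By (3.2), on a generically finite cover of $X$ the divisor $K_X$ is a pullback from $\bar B$. Hence $\kappa(X,\pm K_X)\le\dim B$ and $c_1(X)^{\dim B+1}=0$. In case (1) the leaves therefore have dimension at most one. The same holds in case (3), since chains stay in the fibres over $Q$.

In case (2), the variety $T_{\bar F}$ has torsion canonical bundle and a generically finite map to $\operatorname{Alb}(X)_{\bar F}$. Its Beauville–Bogomolov cover thus has no simply connected factor. So $T_{\bar F}$ is an abelian variety, étale over a translate of an abelian subvariety of $\operatorname{Alb}(X)_{\bar F}$. Abelian subvarieties of $\operatorname{Alb}(X)_{\bar F}$ and their étale covers are defined over $\mathbb C$. The leaves are therefore isotrivial, and Theorem 4.5 applies. ∎

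### 5.2. The derived invariant Chern numbers

**Corollary 5.2.** *Let $\mathbf c$ be a rational linear combination of Chern numbers of $n$-folds. The following are equivalent.*

- *(a) $\mathbf c$ factors through $\varphi$.*
- *(b) $\mathbf c$ is a derived invariant of $n$-folds satisfying condition (1) of Corollary 1.2.*
- *(c) $\mathbf c$ is a derived invariant of $n$-folds of maximal Albanese dimension.*

*Proof.* By Corollary 5.1, (a) implies (b) and (c). Assume (b) or (c). The kernel of $\varphi$ on the rational cobordism ring is spanned by the differences $[X_1]-[X_2]$ for classical flops $X_1\to\bar X\leftarrow X_2$ [Tot00]. We must show that $\mathbf c(X_1)=\mathbf c(X_2)$.

Let $Q$ be a product of $n$ curves of genus two, with a finite map $\alpha\colon Q\to\mathbb P^n$. Let $\mathcal H$ be very ample on $\bar X$. For $m\geq1$, choose a finite map $\bar X\to\mathbb P^n$ given by sections of $\mathcal H^{m}$. Move $\alpha$ by a general projectivity and put
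$$X_i(m)=X_i\times_{\mathbb P^n}Q.$$
By Kleiman's transversality theorem these varieties are smooth and are related by a standard flop. Corresponding components are therefore derived equivalent [BO95, Kaw02]. They are generically finite over $Q$, hence of general type and of maximal Albanese dimension. Thus $\mathbf c(X_1(m))=\mathbf c(X_2(m))$ for all $m\ge1$.

Let $h_Q=\alpha^*c_1(\mathcal O(1))$. The class of $X_i(m)$ in $X_i\times Q$ is $\sum_l(m\,c_1(\mathcal H))^lh_Q^{n-l}$. Its tangent bundle is stably $TX_i+TQ-(n+1)\mathcal H^m$. So $\mathbf c(X_i(m))$ is a polynomial in $m$, with constant term $\deg(\alpha)\,\mathbf c(X_i)$. Comparing constant terms finishes the proof. ∎
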